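\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{Rank}}
\newcommand{\h}{^{\mathrm H}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Perfect Secrecy Capacity of the MIMO Wiretap Channel with an Unknown Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian multiple-input multiple-output (MIMO) wiretap channel when the eavesdropper has fewer antennas than the transmitter and a constant but unknown channel matrix. Known codes make the leaked information small. We require it to be exactly zero, for every eavesdropper matrix, at finite power and block length. We prove that this costs no rate: at every signal to noise ratio (SNR), the perfect secrecy capacity equals the weak secrecy capacity against a noiseless eavesdropper. If the eavesdropper's matrix may change every $T$ symbols, we determine the perfect secrecy capacity to within an additive constant. Its pre-log is $p(1-k/\min(p,T))^+$, where $p$ is the rank of the main channel and $k$ is the number of eavesdropper antennas. We also give short lattice codes with zero leakage and optimal diversity under Rayleigh fading.
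\end{abstract}

\begin{IEEEkeywords}
Perfect secrecy, wiretap channel, MIMO, capacity, diversity.
\end{IEEEkeywords}

\section{Introduction}

This paper concerns a confidential message sent from $m$ antennas to a receiver with $n$ antennas over the channel
\begin{equation}\label{eq:model}
Y=HX+W,
\end{equation}
where $X\in\C^{m\times T}$ is the transmitted block, $H\in\C^{n\times m}$ is fixed and known, and $W$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. The input satisfies $\E\|X\|^2\le\rho T$, and $\rho$ is called the SNR. An eavesdropper with $k$ antennas, $1\le k<m$, observes $GX$ without noise. She knows the code and the matrix $G\in\C^{k\times m}$. The legitimate terminals know only $k$.

Shannon called a system \emph{perfectly secret} if the eavesdropper's observation is independent of the message~\cite{Sha}. Following Wyner~\cite{Wyn}, the theory of wiretap channels asks for less. The leaked information should be $o(T)$ (\emph{weak} secrecy) or $o(1)$ (\emph{strong} secrecy). The MIMO secrecy capacity for a known, noisy eavesdropper was found in this sense in~\cite{KW,OH}. For an unknown eavesdropper, He and Yener~\cite{HY} achieved strong secrecy with $\min(m,n)-k$ degrees of freedom when $H$ has full rank. Lattice codes with strong and semantic security for fading and compound channels were given in~\cite{LVL,CLB}. In these results the leakage vanishes only in the limit of long blocks.

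It is natural to ask whether the leakage can be made exactly zero, and at what cost. Gaussian noise at the eavesdropper does not help, since convolution with a Gaussian is injective. Moreover, an unknown $G$ imposes a continuum of exact constraints on the encoder. The scheme of Liu, Hong and Viterbo~\cite{LHV} is perfectly secret for an infinite lattice alphabet, but has a secrecy outage for finite constellations. To our knowledge, no positive rate was known to be achievable with perfect secrecy at finite power.

Our main result answers the question: \emph{every rate achievable with weak secrecy is achievable with perfect secrecy}. This is Theorem~\ref{th:main} in Section~\ref{sec:perf}. In particular, the rates of~\cite{HY} are achievable with zero leakage.

Exact secrecy has been obtained in other settings, and we use ideas from several of them. Vatedka, Kashyap and Thangaraj~\cite{VKT} achieved it at a bidirectional relay by sampling densities with compactly supported Fourier transforms on lattice cosets. Silva and Kschischang~\cite{SK} achieved it over finite fields, against any $k$ linear combinations of packets, with rank-metric codes. Alon, Goldreich and Mansour~\cite{AGM} made almost $k$-wise independent bits exactly $k$-wise independent by a small correction. That argument handles finitely many constraints one at a time. The main new tool here is a matrix identity that handles our continuum of constraints at a cost polynomial in $T$.

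Theorem~\ref{th:main} needs $G$ to be constant. Section~\ref{sec:coh} shows that perfect secrecy does lose degrees of freedom when $G$ changes quickly, and determines how many. Section~\ref{sec:fading} treats a fading main channel.

Definitions and the main theorem are given in Section~\ref{sec:def}. The proof is outlined in Section~\ref{sec:outline} and carried out in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:ext} contains the extensions. Throughout, $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_2$ is the spectral norm, and logarithms are natural.

\section{Perfect Secrecy}\label{sec:def}

\subsection{Perfectly Secret Codes}

A code of length $T$ consists of a finite message set $\mathcal M$, a probability law $P_w$ on $\C^{m\times T}$ for each $w\in\mathcal M$, and a decoder, which may be randomized. To send $w$, the transmitter draws $X$ from $P_w$. Power and error probability are averaged over a uniform message $M$. The code is \emph{perfectly secret} if, for every $G\in\C^{k\times m}$, the law of $GX$ under $P_w$ does not depend on $w$.

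Let $\langle X,\Xi\rangle=\mathrm{Re}\,\Tr(\Xi\h X)$ and $\hat P(\Xi)=\int e^{-2\pi i\langle X,\Xi\rangle}P(dX)$. For $K\succ0$, let $\gamma_K$ denote the law, and the density, of a matrix with i.i.d.\ $\mathcal{CN}(0,K)$ columns. Then
\begin{equation}\label{eq:gauss}
\hat\gamma_K(\Xi)=e^{-\Tr(KS)},\qquad S=\pi^2\Xi\Xi\h .
\end{equation}

\begin{lemma}\label{lm:fourier}
The following are equivalent.
\begin{enumerate}
\item[(a)] The code is perfectly secret.
\item[(b)] $\hat P_w(\Xi)$ does not depend on $w$ whenever $\rank(\Xi)\le k$.
\item[(c)] $XU$ is independent of $M$ for every $U\in\C^{T\times k}$.
\item[(d)] $GX+W'$ is independent of $M$ for a dense set of $G$, where $W'$ is independent Gaussian noise.
\end{enumerate}
\end{lemma}

\pf The characteristic functions of $GX$ and $XU$ at $F$ are $\hat P_w(G\h F)$ and $\hat P_w(FU\h)$. Each of the two forms $G\h F$ and $FU\h$ ranges over all matrices of rank at most $k$. Hence (a), (b) and (c) are equivalent. Clearly (a) implies (d). Conversely, (d) implies (b), because a Gaussian characteristic function has no zeros and $\hat P_w$ is continuous. \done

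By (d), perfect secrecy against a single noisy Rayleigh fading eavesdropper who knows her channel is already the full requirement (a). Our results therefore apply to that model as well.

\subsection{The Perfect Secrecy Capacity}\label{sec:perf}

Consider sequences of codes with $T\to\infty$, with error probability tending to zero, and with $\liminf T^{-1}\log|\mathcal M|\ge R$. Let $C_0(\rho)$ be the supremum of $R$ over sequences of perfectly secret codes. Let $C_{\rm w}(\rho)$ be the supremum over sequences that satisfy only
$$
T^{-1}I(M;GX)\to0\qquad\text{for each fixed }G\in\C^{k\times m}.
$$
No uniformity in $G$ is required. The strong and semantic secrecy capacities against this eavesdropper lie between $C_0$ and $C_{\rm w}$.

\begin{theorem}\label{th:main}
For every $H\in\C^{n\times m}$, every $1\le k<m$ and every $\rho>0$,
$$
C_0(\rho)=C_{\rm w}(\rho).
$$
\end{theorem}

The inequality $C_0\le C_{\rm w}$ is immediate. The next three sections prove the reverse inequality.

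\section{The Capacity Proof, Outline}\label{sec:outline}

Suppose that the differences $\mu_w=P_w-P_0$ from some reference law $P_0$ are almost invisible to the eavesdropper. We look for functions $\nu_w$ such that $\hat\nu_w=\hat\mu_w$ on the matrices of rank at most $k$, and such that $|\nu_w|\le Q$ for a single function $Q$ of small integral. The measures $P_w-\nu_w+Q$ are then nonnegative. After normalization they form a perfectly secret code that performs almost as well as the original one. In the actual proof a little Gaussian noise is first added to the input.

The argument has two parts.
\begin{enumerate}
\item We fix finitely many covariances $K_G$, each large in $m-k$ directions. We modify a weakly secret code so that $\max_w|\mu_w*\gamma_{K_G}|$ has an exponentially small integral for each of them (Lemmas~\ref{lm:dom} and~\ref{lm:bin}).
\item We write the constant $1$, on the matrices of rank at most $k$, as a mixture of Gaussian transforms~\eqref{eq:gauss} with polynomial weights (Lemma~\ref{lm:id}). Every covariance in the mixture is large in $m-k$ directions, so the finite family of the first part covers them all (Lemma~\ref{lm:cover}). Multiplying $\hat\mu_w$ by the mixture gives $\hat\nu_w$ (Lemma~\ref{lm:corr}).
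\end{enumerate}
Both the identity and the covering concern $m\times m$ matrices, so neither depends on $T$. The block length enters only through the polynomial weights, which cost a power of $T$.

\section{The Capacity Proof, Part I}\label{sec:one}

We may assume $C_{\rm w}(\rho)>0$. Fix $0<R<C_{\rm w}(\rho)$ and $0<\epsilon<\min(1/4,R/(2m+5))$. In this section and the next, implied constants may depend on everything except $T$. Put
$$
a^2=1+\epsilon\|H\|_2^2,\qquad A=\frac{2a^2\rho}{\epsilon^2},\qquad \sigma^2=\frac{A}{\epsilon^2},\qquad s=2(k+1)\sigma^2 .
$$
For $G$ with orthonormal rows, let
$$
\Pi_G=I-G\h G,\qquad K_G=\tfrac{\epsilon}{4}G\h G+\sigma^2\Pi_G .
$$
By compactness, there is a finite set $\mathcal G$ of such matrices with the following property. Every orthogonal projector $\Pi$ of rank $m-k$ satisfies
\begin{equation}\label{eq:net}
\|\Pi-\Pi_G\|_2^2\le\frac{\epsilon}{8\sigma^2}\qquad\text{for some }G\in\mathcal G .
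\end{equation}

Take a sequence of weakly secret codes with message sets $\mathcal V$, $|\mathcal V|\ge e^{RT}$, and multiply all inputs by $a$. Denote the resulting laws by $P_v$ and the uniform message by $V$. The leakage is unchanged, and now $\E\|X\|^2\le a^2\rho T$.

The \emph{dithered error probability} of a code is its error probability when independent noise with law $\gamma_{\epsilon I}$ is added to the input. For the scaled codes it tends to zero. Indeed, the total noise at the receiver then has column covariance $I+\epsilon HH\h\preceq a^2I$. The receiver can add noise to reach $a^2I$, divide by $a$, and apply the original decoder.

\begin{lemma}\label{lm:dom}
For large $T$ there are a set $\mathcal V'\subset\mathcal V$ with $|\mathcal V'|\ge(1-\epsilon)|\mathcal V|$, probability laws $\tilde P_v\le P_v/(1-\epsilon)$ for $v\in\mathcal V'$, and probability densities $q_G$ with $\int\|X\|^2q_G=O(T)$, such that
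$$
\tilde P_v*\gamma_{K_G}\le 2e^{(m+1)\epsilon T}q_G
$$
pointwise, for all $v\in\mathcal V'$ and $G\in\mathcal G$.
\end{lemma}

\pf Let $P_{GX}$ be the law of $GX$, and let $\ell_G(v,\cdot)$ be the density of the conditional law of $GX$ given $V=v$ with respect to $P_{GX}$. Since $-t\log t\le1$ for $t\ge0$,
$$
\E\log^+\ell_G(V,GX)\le I(V;GX)+1=o(T).
$$
Define
$$
\mathcal E_v=\{X:\ \|X\|^2\le AT,\ \ \ell_G(v,GX)\le e^{\epsilon T}\text{ for all }G\in\mathcal G\}.
$$
Markov's inequality and a union bound over the fixed finite set $\mathcal G$ give $\Pr(X\notin\mathcal E_V)\le\epsilon^2/2+o(1)\le\epsilon^2$. Hence $\mathcal V'=\{v:P_v(\mathcal E_v)\ge1-\epsilon\}$ has the stated size. Let $\tilde P_v$ be $P_v$ conditioned on $\mathcal E_v$. Under $\tilde P_v$, the law of $GX$ is at most $2e^{\epsilon T}P_{GX}$.

Complete $G$ to a unitary matrix with additional rows $G_\perp$. The density $\tilde P_v*\gamma_{K_G}$ at a point $X'$ is
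\begin{equation}\label{eq:dens}
\int\gamma_{\epsilon I/4}(GX'-GX)\,\gamma_{\sigma^2I}(G_\perp X'-G_\perp X)\,\tilde P_v(dX).
\end{equation}
For $x,y\in\C^{(m-k)\times T}$ we have $\|y-x\|^2\ge\|y\|^2/(1+\epsilon)-\|x\|^2/\epsilon$. So if $\|x\|^2\le AT$, then
$$
\gamma_{\sigma^2I}(y-x)\le(1+\epsilon)^{(m-k)T}e^{AT/(\epsilon\sigma^2)}\,\gamma_{(1+\epsilon)\sigma^2I}(y)\le e^{m\epsilon T}\gamma_{(1+\epsilon)\sigma^2I}(y).
$$
Apply this to the second factor in~\eqref{eq:dens}, and then use the bound on the law of $GX$. The lemma follows with
$$
q_G(X')=(P_{GX}*\gamma_{\epsilon I/4})(GX')\;\gamma_{(1+\epsilon)\sigma^2I}(G_\perp X').
$$
\done

We next use random binning, as in privacy amplification~\cite{MW}. The point to note is that the maximum over messages is taken \emph{inside} the integral.

\begin{lemma}\label{lm:bin}
Let $\rho_\epsilon=a^2\rho(1+\epsilon)/(1-\epsilon)^2$. For large $T$ there are a law $P_0$ and a code $\{\bar P_w\}$ with
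$$
|\mathcal M|=\lceil e^{(R-(2m+5)\epsilon)T}\rceil,\qquad \E\|X\|^2\le\rho_\epsilon T,
$$
whose dithered error probability tends to zero, and for which the functions
$$
\phi_G=\max_{w\in\mathcal M}|\mu_w*\gamma_{K_G}|,\qquad \mu_w=\bar P_w-P_0,
$$
satisfy $\int(1+\|X\|^2)\phi_G\le e^{-\epsilon T/2}$ for all $G\in\mathcal G$.
\end{lemma}

\pf Let $P_0$ be the average of the $\tilde P_v$ over $\mathcal V'$, and let $J=\lceil e^{(2m+4)\epsilon T}\rceil$. Draw $v_{w,j}$, for $w\in\mathcal M$ and $1\le j\le J$, independently and uniformly from $\mathcal V'$. Put
$$
\bar P_w=\frac1J\sum_{j=1}^J\tilde P_{v_{w,j}} .
$$
The receiver decodes $v$ and outputs a message $w$ whose list $(v_{w,j})_j$ contains it.

Averaged over the lists, the joint law of $(v,X)$ is at most $(1-\epsilon)^{-2}$ times the original joint law. The expected dithered error probability is therefore at most $o(1)+|\mathcal M|J/|\mathcal V'|=o(1)$. The expected value of $\E\|X\|^2$ is at most $\rho_\epsilon T/(1+\epsilon)$. By Markov's inequality, the power condition holds with probability at least $\epsilon/(1+\epsilon)$.

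Fix $G$ and a point $X$. By Lemma~\ref{lm:dom}, $(\mu_w*\gamma_{K_G})(X)$ is a centered average of $J$ independent variables with values in $[0,\beta]$, where $\beta=2e^{(m+1)\epsilon T}q_G(X)$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give
$$
\E\,\phi_G(X)\le\beta\sqrt{\frac{\log(2|\mathcal M|)}{2J}}=O\big(\sqrt T\,e^{-\epsilon T}\big)\,q_G(X).
$$
Hence $\E\int(1+\|X\|^2)\phi_G=O(T^{3/2}e^{-\epsilon T})$. By Markov's inequality, the conditions on the error probability and on the $\phi_G$ fail with probability $o(1)$. Some choice of lists thus satisfies all the conditions. \done

\section{The Capacity Proof, Part II}\label{sec:two}

\subsection{A Special Case}

Let $m=2$ and $k=1$, and let $\Pi$ be a uniformly distributed rank one projector. If $S\succeq0$ has rank at most one, then $\Tr(\Pi S)$ is uniform on $[0,\Tr S]$. It follows that
$$
1=\Tr(S)\,\E\, e^{-\Tr(\Pi S)}+e^{-\Tr S}.
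$$
By~\eqref{eq:gauss}, each exponential corresponds to adding noise in at least one direction. The factor $\Tr(S)$ corresponds to a multiple of the Laplacian. Thus a smoothing operator can act as the identity on everything the eavesdropper sees.

\subsection{The General Case}

\begin{lemma}\label{lm:id}
There are a finite measure $\omega$ on a compact space $\Omega$, Hermitian $m\times m$ matrices $B_z$, and polynomials $\psi_z$ in the entries of an $m\times m$ matrix, all determined by $m$ and $k$, with the following properties.
\begin{enumerate}
\item[(i)] $B_z$ and $\psi_z$ are continuous in $z\in\Omega$. The $\psi_z$ have degree at most $2^m$ and are real on Hermitian matrices.
\item[(ii)] $0\preceq B_z\preceq I$, and at least $m-k$ eigenvalues of $B_z$ are at least $1/(k+1)$.
\item[(iii)] For every $S\succeq0$ of rank at most $k$,
$$
\int_\Omega\psi_z(S)\,e^{-\Tr(B_zS)}\,\omega(dz)=1 .
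$$
\end{enumerate}
\end{lemma}

\pf See Appendix~\ref{app:id}. \done

\begin{lemma}\label{lm:cover}
There is a measurable map $z\mapsto G(z)\in\mathcal G$ such that $K'_z=sB_z+\epsilon I-K_{G(z)}$ satisfies
$$
\tfrac\epsilon2I\preceq K'_z\preceq(s+\epsilon)I .
$$
\end{lemma}

\pf By (ii), there is a projector $\Pi$ of rank $m-k$ with $\Pi\preceq(k+1)B_z$. Choose $G$ as in~\eqref{eq:net}. For every vector $x$,
$$
\|\Pi_Gx\|^2\le2\|\Pi x\|^2+\frac{\epsilon}{4\sigma^2}\|x\|^2 .
$$
Hence $\sigma^2\Pi_G\preceq sB_z+\frac\epsilon4I$, and so $K_G\preceq sB_z+\frac\epsilon2I$. The last condition is closed in $z$, and we let $G(z)$ be the first element of $\mathcal G$ that satisfies it. The upper bound on $K'_z$ follows from $B_z\preceq I$. \done

\begin{lemma}\label{lm:corr}
For the codes of Lemma~\ref{lm:bin} there are real functions $\nu_w$ and $Q$ with $|\nu_w|\le Q$ for all $w$, with $\int(1+\|X\|^2)Q\to0$, and with
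\begin{equation}\label{eq:match}
\hat\nu_w(\Xi)=\hat\mu_w(\Xi)\,\hat\gamma_{\epsilon I}(\Xi)\qquad\text{whenever }\rank(\Xi)\le k .
\end{equation}
\end{lemma}

\pf With $S=\pi^2\Xi\Xi\h$, define $g_z$ by
$$
\hat g_z(\Xi)=\psi_z(sS)\,\hat\gamma_{K'_z}(\Xi).
$$
This transform is real and even, so $g_z$ is real.

Each entry of $S$ is a sum of $O(T)$ quadratic monomials in the real coordinates of $\Xi$. Hence $g_z$ is a sum of $O(T^{2^m})$ partial derivatives of $\gamma_{K'_z}$, each of bounded order and with a bounded coefficient. The columns are independent under $\gamma_{K'_z}$. Each derivative therefore equals $\gamma_{K'_z}$ times a polynomial of bounded degree in boundedly many coordinates. By Lemma~\ref{lm:cover}, the coefficients of that polynomial are bounded. It follows that, uniformly in $z$,
\begin{equation}\label{eq:gz}
\int(1+\|X\|^2)\,|g_z|=O(T^{2^m+1}).
\end{equation}

Now put
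$$
\nu_w=\int_\Omega\mu_w*\gamma_{K_{G(z)}}*g_z\;\omega(dz),\qquad Q=\int_\Omega\phi_{G(z)}*|g_z|\;\omega(dz).
$$
Then $|\nu_w|\le Q$. Since $1+\|X+X'\|^2\le2(1+\|X\|^2)(1+\|X'\|^2)$, Lemma~\ref{lm:bin} and~\eqref{eq:gz} give
$$
\int(1+\|X\|^2)\,Q=O\big(T^{2^m+1}e^{-\epsilon T/2}\big)\to0 .
$$
Finally, $K_{G(z)}+K'_z=sB_z+\epsilon I$, so by~\eqref{eq:gauss}
$$
\hat\nu_w(\Xi)=\hat\mu_w(\Xi)\,e^{-\epsilon\Tr S}\int_\Omega\psi_z(sS)\,e^{-\Tr(B_z\,sS)}\,\omega(dz).
$$
If $\rank(\Xi)\le k$, the integral equals $1$ by Lemma~\ref{lm:id}. \done

\noindent\emph{Proof (of Theorem~\ref{th:main}):}
Define
$$
P'_w=\frac{\bar P_w*\gamma_{\epsilon I}-\nu_w+Q}{1+\int Q}.
$$
This function is nonnegative because $Q\ge\nu_w$. It integrates to one because~\eqref{eq:match} at $\Xi=0$ gives $\int\nu_w=0$. For $\rank(\Xi)\le k$, \eqref{eq:match} gives
$$
\hat P'_w(\Xi)=\frac{\hat P_0(\Xi)\hat\gamma_{\epsilon I}(\Xi)+\hat Q(\Xi)}{1+\int Q},
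$$
which does not depend on $w$. By Lemma~\ref{lm:fourier}, the code $\{P'_w\}$ is perfectly secret.

We also have $P'_w\le\bar P_w*\gamma_{\epsilon I}+2Q$. With the decoder of Lemma~\ref{lm:bin}, the error probability therefore tends to zero. For large $T$ the power per symbol is at most $\rho'_\epsilon=\rho_\epsilon+(m+1)\epsilon$.

Append zero columns until the length is $\lceil T\rho'_\epsilon/\rho\rceil$. This restores the power constraint and preserves perfect secrecy. Thus
$$
C_0(\rho)\ge\frac{\rho}{\rho'_\epsilon}\big(R-(2m+5)\epsilon\big).
$$
As $\epsilon\to0$ we have $\rho'_\epsilon\to\rho$. Letting $R\to C_{\rm w}(\rho)$ completes the proof. \done

\section{Extensions}\label{sec:ext}

So far the eavesdropper's matrix has been constant over an arbitrarily long block. We now fix $T$ and let the SNR grow.

\subsection{Finite Coherence Time}\label{sec:coh}

Let a codeword consist of $b$ blocks $X_1,\ldots,X_b\in\C^{m\times T}$, with average power at most $\rho$ per symbol. The eavesdropper observes $(G_1X_1,\ldots,G_bX_b)$, which must be independent of the message for all $G_1,\ldots,G_b$. Let $C_T(\rho)$ be the resulting capacity per symbol as $b\to\infty$.

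\begin{theorem}\label{th:coh}
Let $p=\rank(H)$. If $\min(p,T)\le k$, then $C_T(\rho)=0$. Otherwise, as $\rho\to\infty$,
$$
C_T(\rho)=p\left(1-\frac{k}{\min(p,T)}\right)\log\rho+O(1).
$$
\end{theorem}

Under strong secrecy, $p-k$ degrees of freedom are achievable even for $T=1$~\cite{HY}. When $p>k$, perfect secrecy therefore loses degrees of freedom exactly when $T<p$. The pre-log has the form of the Singleton bound for rank-metric codes, as in the finite field problem of~\cite{SK}.

The codes are obtained from the next lemma. It combines the coset sampling of~\cite{VKT} with lattices whose duals also have a non-vanishing determinant, a design criterion introduced in~\cite{LVL}.

\begin{lemma}\label{lm:lattice}
Let $N>k$. There are constants $c,c'>0$ such that, for all large $\rho$ and all integers $L\ge1$, there is a perfectly secret encoder on $\C^{N\times N}$ with $L^{2N^2}$ messages, of the form $\tilde X=\sqrt{c\rho}\,Z+D$, with these properties.
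\begin{enumerate}
\item[(i)] $Z$ determines the message and lies in a lattice $\Lambda_{\rm f}$. Every nonzero $\Delta\in\Lambda_{\rm f}$ has $|\det\Delta|^2\ge c'\rho^{-k}L^{-2N}$.
\item[(ii)] Each moment of $\|Z\|$ and of $\|D\|$ is bounded independently of $\rho$, $L$ and the message.
\item[(iii)] $\E\|\tilde X\|^2\le\rho$ for every message.
\end{enumerate}
\end{lemma}

\pf See Appendix~\ref{app:lat}. \done

We transmit $X=E_1\tilde XE_2$, where $E_1\in\C^{m\times N}$ assigns some rows of $\tilde X$ to distinct antennas and $E_2\in\C^{N\times T}$ selects $T\le N$ columns. This code is perfectly secret by Lemma~\ref{lm:fourier}(b), since $\rank(E_1\h\Xi E_2\h)\le\rank(\Xi)$.

Put $H_1=HE_1$. The receiver uses regularized lattice decoding~\cite{JE}:
$$
\hat Z=\arg\min_{Z'\in\Lambda_{\rm f}}\ \|Y-\sqrt{c\rho}\,H_1Z'E_2\|^2+\|Z'\|^2 .
$$
As in~\cite[Lemmas 1 and 2]{JO}, we compare a noise-free minimum $\tau$ with the size of the noise, and control the noise through its moments. Define
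$$
\|\Delta\|_H^2=c\rho\|H_1\Delta E_2\|^2+\|\Delta\|^2,\qquad \tau=\min_{\Delta\in\Lambda_{\rm f}\setminus\{0\}}\|\Delta\|_H^2,
$$
and let $\zeta^2=\|H_1DE_2+W\|^2+\|Z\|^2$ be the decoding metric at $Z$. The triangle inequality gives
\begin{equation}\label{eq:dec}
\|\hat Z-Z\|_H\le2\zeta .
\end{equation}
In particular, $\tau>4\zeta^2$ implies $\hat Z=Z$.

We use the inequality $\Tr F\ge N(\det F)^{1/N}$ for $F\succeq0$ in two cases. If $T=N$ and $E_2=I$, it gives
\begin{equation}\label{eq:tau1}
\tau^N\ge c'\det(I+c\rho H_1H_1\h)\,\rho^{-k}L^{-2N}.
\end{equation}
If instead $H_1\h H_1\succeq h^2I$ with $h>0$, then $\|\Delta\|_H^2\ge\Tr\big(\Delta(I+c\rho h^2E_2E_2\h)\Delta\h\big)$, and
\begin{equation}\label{eq:tau2}
\tau^N\ge c'(1+c\rho h^2)^T\rho^{-k}L^{-2N}.
\end{equation}

\noindent\emph{Proof (of Theorem~\ref{th:coh}):}
We begin with the converse. Let $X$ and $Y$ denote all $bT$ columns. For any $G$ with orthonormal rows, $I(M;GX)=0$, so $I(M;Y)\le I(M;Y\,|\,GX)$. Given $GX$, the output is equivalent to $H\Pi_GX+W$. The average covariance of the columns of $X$ is at most $\rho I$. The Gaussian maximum entropy bound thus gives
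\begin{equation}\label{eq:conv1}
I(M;Y)\le bT\log\det(I+\rho H\Pi_GH\h).
\end{equation}
We can choose $G$ so that $H\Pi_G$ has rank $(p-k)^+$.

Next, the proof of Lemma~\ref{lm:fourier} applies with a separate $G_j$, $\Xi_j$ and $U_j$ in each block. By part (c), the first $\min(k,T)$ columns of all blocks are jointly independent of $M$. Conditioning on these columns gives, in the same way,
\begin{equation}\label{eq:conv2}
I(M;Y)\le b\,(T-k)^+\log\det(I+T\rho HH\h).
\end{equation}
By Fano's inequality, $C_T=0$ if $\min(p,T)\le k$. Otherwise
$$
C_T(\rho)\le\min\{p-k,\ p(1-k/T)\}\log\rho+O(1),
$$
which is the required bound.

For achievability, let $t=\min(p,T)>k$ and $N=\max(p,T)$. Let $E_1$ assign $p$ rows of $\tilde X$ to antennas whose columns in $H$ are linearly independent. Use~\eqref{eq:tau1} if $T\ge p$, and~\eqref{eq:tau2} if $T<p$. In both cases $\tau^N\ge c''\rho^{t-k}L^{-2N}$ with $c''>0$. Take the largest $L$ for which this bound is at least $1$. Then $\tau\ge1$ and
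$$
\log|\mathcal M|=N(t-k)\log\rho-O(1).
$$

List the points of $\Lambda_{\rm f}$ in order of increasing $\|\cdot\|_H$, and let $j$ be the position of $\hat Z-Z$. The points are at distance at least $1$ from each other. By~\eqref{eq:dec} and a volume comparison, $j\le(1+4\zeta)^{2N^2}$. Since $\sum_{j\ge1}1/(2j^2)<1$, the entropy of $\hat Z-Z$ is at most $\E\log(2j^2)=O(1)$. The message is a function of $Y$ and $\hat Z-Z$, so
$$
I(M;Y)\ge\log|\mathcal M|-O(1).
$$

Use this encoder in every block with independent randomness, and apply an ordinary outer code to the memoryless channel from $M$ to $Y$. The eavesdropper's observations in different blocks are independent given the outer codeword, and their laws do not depend on it. The rate achieved is $T^{-1}N(t-k)\log\rho-O(1)$, and $N(t-k)/T=p(1-k/t)$. \done

\subsection{Fading Main Channel}\label{sec:fading}

Now let $H$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries and be known only to the receiver. Consider codes of a single block of fixed length $T$. A family of codes has multiplexing gain $r$ if $\log|\mathcal M|\sim rT\log\rho$. Its diversity is $\liminf_{\rho\to\infty}-\log P_e/\log\rho$, where the error probability $P_e$ is averaged over $H$.

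Let $d_{m,n}$ be the piecewise linear function through the points $(j,(m-j)(n-j))$. Zheng and Tse~\cite{ZT} proved that, for $0<r<\min(m,n)$,
\begin{equation}\label{eq:zt}
\Pr\big(\det(I+\rho HH\h)\le\rho^r\big)=\rho^{-d_{m,n}(r)+o(1)}.
\end{equation}
Yuksel and Erkip~\cite{YE} obtained the diversity $d_{m-k,n-k}(r)$ for the wiretap channel, with long Gaussian codebooks and a secrecy outage criterion. The codes above reach the same curve with length $m$ and no leakage.

\begin{theorem}\label{th:dmt}
Let $T\ge m$ and $0<r<\min(m,n)-k$. The largest diversity of perfectly secret codes with multiplexing gain $r$ is $d_{m-k,n-k}(r)$.
\end{theorem}

\pf Take $N=T$, $E_1=[I\ \ 0]$, $E_2=I$ and $L=\lceil\rho^{r/(2N)}\rceil$. For $\eta>0$, \eqref{eq:dec} gives
$$
P_e\le\Pr(\tau\le\rho^\eta)+\Pr(4\zeta^2\ge\rho^\eta).
$$
All moments of $\zeta$ are bounded, so the second term decays faster than any power of $\rho$. For small $\eta$, \eqref{eq:tau1} and~\eqref{eq:zt} bound the first term by $\rho^{-d_{m,n}(r+k+N\eta)+o(1)}$. Let $\eta\to0$ and note that $d_{m,n}(r+k)=d_{m-k,n-k}(r)$.

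For the converse, apply~\eqref{eq:conv1} with $b=1$, where the rows of $G$ span the first $k$ rows of $H$. The nonzero singular values of $H\Pi_G$ are distributed as those of an $(n-k)\times(m-k)$ Gaussian matrix $H'$. On the event $\det(I+\rho H'H'^{\mathrm H})\le\rho^{r-\eta}$, Fano's inequality gives a conditional error probability of at least $\eta/(2r)$ for large $\rho$. Apply~\eqref{eq:zt} to $H'$ and let $\eta\to0$. \done

When $n\ge m$, the length $m$ is the smallest possible. Indeed, for $T<m$, \eqref{eq:conv2} excludes positive diversity at multiplexing gains above $m(1-k/T)^+$, which is less than $m-k$.

\section{Conclusions}

Against a static eavesdropper with an unknown channel and fewer antennas than the transmitter, zero leakage is achievable at every rate that is achievable with weak secrecy in the absence of eavesdropper noise. With a finite coherence time, the full $p-k$ degrees of freedom remain available exactly when that time is at least the rank $p$ of the main channel.

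Theorem~\ref{th:main} identifies two capacities and does not evaluate them at finite SNR. Its codes are not explicit. All our inputs have finite average power but unbounded amplitude, and we have not treated peak constraints. The optimal diversity with perfect secrecy for $T<m$ also remains to be found.

\appendices

\section{Proof of Lemma~\ref{lm:id}}\label{app:id}

Let $S\succeq0$ have eigenvalues $x_1,\ldots,x_m$, and put $y_i=e^{-x_i}\in(0,1]$. Consider $m$ independent events with probabilities $y_i$. By inclusion and exclusion~\cite[Ch.~IV]{Fel}, the probability that at least $m-k$ of them occur is
\begin{equation}\label{eq:ie}
\sum_{l=m-k}^m(-1)^{l-m+k}\binom{l-1}{m-k-1}e_l(y),
\end{equation}
where $e_l$ is the $l$th elementary symmetric polynomial. If $\rank(S)\le k$, at least $m-k$ of the $y_i$ equal $1$, so~\eqref{eq:ie} equals $1$. It remains to write each $e_l(y)$ as a mixture of the required form.

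Fix $l\ge m-k$ and put $d=\binom ml$. Let $S^{[l]}$ be the additive compound of $S$. It acts on $\bigwedge^l\C^m\cong\C^d$ by
$$
u_1\wedge\cdots\wedge u_l\ \mapsto\ \sum_{i=1}^lu_1\wedge\cdots\wedge Su_i\wedge\cdots\wedge u_l .
$$
It is linear in $S$ and Hermitian for Hermitian $S$. Its eigenvalues are the sums of $l$ of the $x_i$ with distinct indices. Hence $e_l(y)=\Tr\exp(-S^{[l]})$.

For a unit vector $z\in\C^d$, define the Hermitian matrix $B_z$ by
$$
\Tr(B_zS)=z\h S^{[l]}z\qquad\text{for all Hermitian }S .
$$
If $S$ is a rank one projector, the eigenvalues of $S^{[l]}$ lie in $\{0,1\}$. Thus $0\preceq B_z\preceq I$. Taking $S=I$ gives $\Tr B_z=l\ge m-k$. The $m-k-1$ largest eigenvalues of $B_z$ sum to at most $m-k-1$, so the remaining $k+1$ sum to at least $1$. The largest of these is at least $1/(k+1)$. This proves (ii).

Now let $F$ be any Hermitian $d\times d$ matrix, with eigenvalues $t_1,\ldots,t_d$ and characteristic polynomial $\chi_F(t)=\det(tI-F)$. Let $z$ be uniform on the unit sphere of $\C^d$. The squared moduli of its coordinates in an eigenbasis of $F$ are uniform on the simplex. For smooth $\varphi$, the Hermite--Genocchi formula~\cite{dB} therefore expresses the divided difference as
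$$
\varphi[t_1,\ldots,t_d]=\frac1{(d-1)!}\,\E\,\varphi^{(d-1)}(z\h Fz).
$$
Take $\varphi(t)=\chi_F'(t)e^{-t}$. If the $t_i$ are distinct, the left side equals $\sum_i\varphi(t_i)/\chi_F'(t_i)=\Tr\,e^{-F}$. By continuity, for every Hermitian $F$,
$$
\Tr\,e^{-F}=\E\big[\Psi(F,z\h Fz)\,e^{-z\h Fz}\big],\qquad \Psi(F,t)=\frac{(\partial_t-1)^{d-1}\chi_F'(t)}{(d-1)!}.
$$
Here $\Psi$ is a polynomial of degree at most $d-1$ in $t$ and the entries of $F$. It is real for Hermitian $F$ and real $t$.

Let $\Omega$ be the disjoint union of the unit spheres for $l=m-k,\ldots,m$, and let $\omega$ be the uniform probability measure on each. On the $l$th sphere, let $\psi_z(S)$ be $\Psi(S^{[l]},\Tr(B_zS))$ times the coefficient of $e_l(y)$ in~\eqref{eq:ie}. Then (i) and (iii) hold. \done

\section{Proof of Lemma~\ref{lm:lattice}}\label{app:lat}

Central division algebras of degree $N$ over $\mathbb Q(i)$ exist for every $N$; explicit ones are given in~\cite{Elia}. Embed one in $\C^{N\times N}$, and let $\Lambda$ be a $\mathbb Z[i]$-order in it. Then $\Lambda$ is a full lattice. Traces and determinants of its elements are Gaussian integers, and $|\det\Delta|\ge1$ for nonzero $\Delta\in\Lambda$.

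Let $\Lambda^\vee$ be the dual lattice with respect to $\langle\cdot,\cdot\rangle$. The real bilinear form $\mathrm{Re}\,\Tr(\Delta\Delta')$ is nondegenerate and integer valued on $\Lambda$. Hence there is a positive integer $q$ with $q\lambda\h\in\Lambda$ for all $\lambda\in\Lambda^\vee$. Every nonzero $\lambda\in\Lambda^\vee$ therefore has $|\det\lambda|\ge c_0=q^{-N}$.

Let $\varphi$ be a smooth, real, even function with unit $L^2$ norm, supported in the ball of radius $1/2$ in $\C^{N\times N}$. Then $f=|\hat\varphi|^2$ is a Schwartz probability density, and $\hat f$ is supported in the unit ball. Let $D$ have density $f$.

Put $\delta=(c\rho)^{-1/2}$, where $c$ is chosen below and $\rho$ is so large that $\delta\le1$. Define
$$
\theta^N=c_0\,3^{-N}\delta^k,\qquad \Lambda_{\rm c}=\theta\Lambda,\qquad \Lambda_{\rm f}=(\theta/L)\Lambda .
$$
The messages are the $L^{2N^2}$ cosets $w+\Lambda_{\rm c}$ in $\Lambda_{\rm f}$. The determinant bound in (i) follows from $|\det\Delta|\ge(\theta/L)^N$.

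Give each point $Z\in w+\Lambda_{\rm c}$ the mass $\mathrm{vol}(\Lambda_{\rm c})f(Z)$. By Poisson summation, the Fourier transform of this measure is
\begin{equation}\label{eq:poisson}
\sum_{\lambda\in\theta^{-1}\Lambda^\vee}e^{2\pi i\langle w,\lambda\rangle}\hat f(\Theta+\lambda).
\end{equation}
Suppose that $\|\Theta\|\le1/\delta$ and that the $(k+1)$th largest singular value of $\Theta$ is at most $1$. If $\|\Theta+\lambda\|\le1$, then $k$ singular values of $\lambda$ are at most $2/\delta$ and the others are at most $2$. This gives $|\det\lambda|\le2^N\delta^{-k}$. But every nonzero $\lambda$ in the sum has $|\det\lambda|\ge c_0\theta^{-N}=3^N\delta^{-k}$. So for such $\Theta$, only $\lambda=0$ contributes, and~\eqref{eq:poisson} equals $\hat f(\Theta)$.

This applies to all $\|\Theta\|\le1$. The masses thus sum to one, and a matrix $Z$ drawn from them has the same polynomial moments as $D$. This proves (ii). Draw $Z$ independently of $D$ and put $\tilde X=Z/\delta+D$. Then $\E\|\tilde X\|^2\le2(c\rho+1)\E\|D\|^2$, which gives (iii) for small $c$ and large $\rho$.

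Finally, let $\rank(\Xi)\le k$. The characteristic function of $\tilde X$ at $\Xi$ is $\hat f(\Xi)$ times~\eqref{eq:poisson} at $\Theta=\Xi/\delta$. If $\|\Xi\|>1$, it vanishes. Otherwise $\Theta$ satisfies the conditions above, and it equals $\hat f(\Xi)\hat f(\Xi/\delta)$. In neither case does it depend on $w$. By Lemma~\ref{lm:fourier}, the encoder is perfectly secret. \done

\end{document}
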